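# One contracting invariant measure suffices: a sharp ergodicity criterion for Markov processes with state-dependent switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov process that switches between finitely many dynamics with Wasserstein curvature bounds $\rho(i)$ of either sign. For constant switching rates, Cloez and Hairer proved exponential ergodicity when the stationary mean of $\rho$ is positive. For state-dependent rates they needed a worst-case comparison with an autonomous chain. We remove that comparison. Given a Lyapunov function, it suffices that $\pi(\rho)>0$ for one invariant measure $\pi$, or that the time average of $\rho$ be positive with positive probability from one starting point. This condition is necessary and sufficient for the curvature bounds to force exponential ergodicity. We also determine the regularity needed of the rates: Hölder continuity for exponential convergence, and the critical modulus $|\log s|^{-1/2}$ for uniqueness.

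## 1. Setting and results

Let $(E,d)$ be a complete separable metric space and $F$ a finite set. For $i\in F$, let $P^i_t$ be the Borel semigroup of a càdlàg Markov process on $E$. The process $Z=(X,I)$ on $\mathbf E=E\times F$ is that of Cloez and Hairer [5]: $X$ follows $P^i$ while $I=i$, and $I$ jumps from $i$ to $j\ne i$ at rate $a(X_t,i,j)$. Its semigroup is $\mathbf P_t$. We set $a(x,i,i)=0$ and

$$A_xh(i)=\sum_j a(x,i,j)\,(h(j)-h(i)).$$

We equip $\mathbf E$ with the metric

$$\mathbf d((x,i),(y,j))=\mathbf 1_{i\ne j}+\mathbf 1_{i=j}\,(1\wedge d(x,y)).$$

We write $\mathcal W_d$ for the 1-Wasserstein distance associated with $d$, and $\mathcal W=\mathcal W_{\mathbf d}$. Total variation is $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. A subset of $\mathbf E$ is *bounded* if its projection on $E$ is $d$-bounded.

**(H1)** There is $\rho:F\to\mathbb R$ with $\mathcal W_d(\delta_xP^i_t,\delta_yP^i_t)\le e^{-\rho(i)t}d(x,y)$ for all $x,y,i,t$. For some $x_0$ and $t_0>0$, we have $\max_i\sup_{t\le t_0}\int d(x_0,y)P^i_t(x_0,dy)<\infty$.

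**(H2)** The rates are Borel and bounded. Call $(i,j)$ an *edge* if $a(\cdot,i,j)$ is bounded away from zero on every bounded set. The resulting directed graph on $F$ is strongly connected.

**(H3)** There is a bounded nondecreasing $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$ such that, for all $x,y,i$,

$$\sum_j\Big(\sqrt{a(x,i,j)}-\sqrt{a(y,i,j)}\Big)^2\le\omega(d(x,y)).$$

(H1) is Assumption 1.3 of [5]. (H2) and (H3) are weaker than Assumptions 1.1 and 1.2 there, which require Lipschitz rates and irreducibility of $\inf_x a(x,\cdot,\cdot)$. Bounded Hölder rates satisfy (H3). So do rates bounded above and away from zero with modulus of continuity $O(|\log s|^{-\beta})$, $\beta>1/2$.

Put

$$R_t=\int_0^t\rho(I_s)\,ds,\qquad \bar\rho=\max_i|\rho(i)|.$$

### 1.1 Previous results

For constant rates with stationary law $\nu$, exponential ergodicity holds if $\nu(\rho)>0$. See [1] for flows and [5, Theorem 1.4] in general. For state-dependent rates, without a smoothing assumption, the best general results I know are the following.

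* The main theorem of Cloez and Hairer [5, Theorem 1.5] requires $\rho_0a_1+\rho_1a_0>0$. Here $\rho_0,\rho_1$ are the minima of $\rho$ on $F_0=\{\rho>0\}$ and $F_1=\{\rho\le0\}$, $a_0$ is the supremum of the exit rate from $F_0$, and $a_1$ is the infimum of the exit rate from $F_1$. Their Theorem 3.3 uses a birth–death comparison chain.
* Shao gave M-matrix criteria for diffusions [11] and removed the birth–death restriction from the comparison [12]. The comparison chain is still built from suprema and infima of the rates over the whole space.
* Tong and Majda [13] treat diffusions with possibly unbounded rates. They assume a Lyapunov function and contraction on average, that is, exponential decay of a moment of $e^{-R_t}$.
* Zhu and Zhang [15] obtain explicit contraction rates for diffusions. Their conditions are linear inequalities involving the suprema, infima and Lipschitz constants of the rates.

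For vector fields with a common zero, Benaïm and Strickler [2] show that stability of that zero is governed by the rates at that point alone. To my knowledge, the analogue of $\nu(\rho)>0$ was not known to be sufficient for general state-dependent switching.

### 1.2 New results

We use the following two conditions.

**(C)** For some $z\in\mathbf E$, $\ \mathbb P_z(\liminf_{t\to\infty}R_t/t>0)>0$.

**(L)** There are a continuous $V:\mathbf E\to[1,\infty)$ with bounded sublevel sets, and constants $K\ge1$ and $\gamma>0$, such that $\mathbf P_tV\le Ke^{-\gamma t}V+K$ for all $t$.

By Birkhoff's theorem, (C) holds whenever some invariant probability $\pi$ satisfies $\pi(\rho):=\int\rho(i)\,\pi(dx,di)>0$. Condition (L) is automatic if $E$ is bounded. No compactness is assumed.

**Theorem 1.** *Assume (H1)–(H3) and (C).*

*(a) There is at most one invariant probability.*

*(b) Under (L) there is one, $\pi$. It satisfies $\pi(\rho)>0$, and $\mathcal W(\delta_z\mathbf P_t,\pi)\to0$ uniformly on sublevel sets of $V$.*

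*(c) If (L) holds and the rates are Hölder continuous, there are $C,\lambda>0$ and $q_*\in(0,1]$ such that, for all $z,z',t$,*

$$\mathcal W(\delta_z\mathbf P_t,\pi)+\big\|\mathbb P_z\big((I_{t+s})_{s\ge0}\in\cdot\big)-\mathbb P_\pi(I\in\cdot)\big\|\le Ce^{-\lambda t}V(z),\tag{1}$$

$$\mathcal W_{\mathbf d^{q_*}}(\delta_z\mathbf P_t,\delta_{z'}\mathbf P_t)\le Ce^{-\lambda t}\,\big(V(z)+V(z')\big)\,\mathbf d(z,z')^{q_*}.\tag{2}$$

A particular process may mix for reasons unrelated to its curvature, so necessity must be stated for a class of processes. Let $(E',d')$ be a bounded complete separable space with semigroups $P'^i$ satisfying (H1) with the same $\rho$. The corresponding *extension* has space $(E\times E',d+d')$, semigroups $P^i\otimes P'^i$, and the same rates, which ignore the new coordinate. Taking $E'$ to be a point gives the original process.

Call a process *exponentially ergodic* if its law converges exponentially fast in $\mathcal W$ to the same limit from every starting point.

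**Theorem 2.** *Assume (H1), (H2), (L) and Hölder rates. The following are equivalent:*

*(i) Condition (C) holds.*

*(ii) Some invariant probability has $\pi(\rho)>0$.*

*(iii) Every extension of the process is exponentially ergodic.*

The next theorem gives ways to check (C) and (L). Consider the uniform condition

**(U)** $\ \inf_z\mathbb E_zR_T>0$ for some $T>0$,

and, for $S\subset E$, the value of a linear program in $|F|$ variables:

$$\Lambda(S)=\sup_{h\in\mathbb R^F}\ \inf_{x\in S,\,i\in F}\{\rho(i)+A_xh(i)\}.$$

Call $S$ *invariant* if $P^i_t(x,S)=1$ for all $x\in S$ and all $i,t$.

**Theorem 3.** *Assume (H1) and (H2).*

*(a) $\Lambda(E)>0$ implies (U), and (U) implies (C) and (L).*

*(b) If $\Lambda(S)>0$ for one nonempty closed invariant $S$, then (C) holds.*

*(c) If $\Lambda(E\setminus B)>0$ for one ball $B$, then (L) holds.*

*(d) If $\inf_xa(x,\cdot,\cdot)$ is irreducible, then $\Lambda(S)=\inf\nu(\rho)$. The infimum runs over the stationary laws $\nu$ of the chains with rates $a(x_i,i,j)$, for $(x_i)\in S^F$.*

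*In (a) and (c) one can take $V=(1+d(x,x_0))^q$ for some $q>0$.*

The hypotheses of Theorems 1.5 and 3.3 of [5] imply $\Lambda(E)>0$, so those theorems are special cases. Any pathwise comparison with an ergodic finite chain of positive mean curvature implies (U). Section 7 proves the first claim and gives an example covered by Theorem 1 in which (U) fails.

The regularity assumptions are also sharp.

**Theorem 4.** *There are examples of the following kinds, each satisfying (H1) and (H2) with $E$ bounded, $|F|=2$, $\rho$ constant and positive, and rates in $[1/2,3/2]$.*

*(a) For every concave modulus of continuity $g:[0,1]\to[0,1/2]$ that is not Hölder, one whose rates have modulus $g$ and which is not exponentially ergodic.*

*(b) For every $\beta\in(0,1/2)$, one whose rates have modulus $O(|\log s|^{-\beta})$ and which has two distinct invariant probabilities.*

Our constants are not explicit, and we do not treat unbounded rates or infinite $F$. In those respects [11, 13, 15] are complementary.

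**Method.** We use generalized couplings and the weak Harris argument of [6], as does [5]. We also use equicontinuity arguments in the spirit of [10], and a Hellinger estimate of the kind in [7, Ch. V] and in the theory of $g$-measures [8, 9]. The main new steps are a zero–one law spreading contraction from one starting point to all (Section 3), and an upgrade of qualitative convergence to an exponential moment bound (Lemma 9). Theorem 4(b) adapts the hierarchical majority rules of [3, 4].

## 2. The shadow coupling

Sections 2–5 assume (H1)–(H3). Constants $C$ may change from line to line.

Let $\bar a=\sup_{x,i}\sum_ja(x,i,j)$ and $r=2+2\bar a$. Put $p(x,i,j)=a(x,i,j)/r$ for $j\neq i$, and $p(x,i,i)=1-\sum_ja(x,i,j)/r\ge1/2$. By thinning, $Z$ can be built from a Poisson clock of rate $r$ ringing at times $\tau_1<\tau_2<\cdots$. At $\tau_n$ the regime is resampled from $p(X_{\tau_n},I_{\tau_n-},\cdot)$.

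We have

$$\sum_j\Big(\sqrt{p(x,i,j)}-\sqrt{p(y,i,j)}\Big)^2\le\omega(d(x,y)).\tag{3}$$

Indeed, the terms $j\ne i$ contribute at most $\omega/r$. The term $j=i$ is at most $\frac12(p(x,i,i)-p(y,i,i))^2$, which is at most $2\bar a\omega/r^2\le\omega/r$ by Cauchy–Schwarz.

Fix $z=(x,i)$, $z'=(y,i)$ and a time $t\ge0$. Let $\sigma_0<\sigma_1<\cdots$ enumerate $\{0,t,\tau_1,\tau_2,\dots\}$. Given the clock, construct $(X,Y,I)$ at these times, starting from $(x,y,i)$, as follows.

* Between consecutive times, move $(X,Y)$ by a $\mathcal W_d$-optimal coupling of the two transition laws of the current regime. These couplings can be chosen measurably [14, Corollary 5.22].
* At a ring, resample the common regime from $p(X,I,\cdot)$.

Call the resulting law $Q$. Let $Q'$ be the law obtained by resampling from $p(Y,I,\cdot)$ instead. Under $Q$, the pair $(X,I)$ is the switching process from $z$, with $X$ observed at the times $\sigma_n$. Under $Q'$, the same is true of $(Y,I)$ and $z'$.

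A maximal coupling of $Q$ and $Q'$ gives a coupling $(Z_t,Z'_t)$ of $\delta_z\mathbf P_t$ and $\delta_{z'}\mathbf P_t$ such that, for every Borel $\Delta:\mathbf E^2\to[0,1]$,

$$\mathbb E\Delta(Z_t,Z_t')\le\|Q-Q'\|+E_Q\,\Delta\big((X_t,I_t),(Y_t,I_t)\big).\tag{4}$$

By (H1), the sequence $e^{R_{\sigma_n}}d(X_{\sigma_n},Y_{\sigma_n})$ is a nonnegative supermartingale given the clock. Its supremum $M$ therefore satisfies

$$Q(M>s)\le d(x,y)/s,\qquad E_QM^{2q}\le2\,d(x,y)^{2q}\quad(0<q\le1/4).\tag{5}$$

Set $H=\sum_{n\ge1}\omega(d(X_{\tau_n},Y_{\tau_n}))$.

**Lemma 5.** *For every event $A$ and every $\varepsilon\in(0,1)$,*

$$Q(A\cap\{H\le\varepsilon^2\})\le Q'(A)+\varepsilon.\tag{6}$$

*Moreover,*

$$\|Q-Q'\|\le E_Q\sum_{n\ge 1}\|p(X_{\tau_n},I_{\tau_n-},\cdot)-p(Y_{\tau_n},I_{\tau_n-},\cdot)\|.\tag{7}$$

*Proof.* Define a third law $Q''$. At the $n$th ring it uses $Y$ if the $n$th partial sum of $H$ is at most $\varepsilon^2$, and $X$ otherwise. Then $Q''$ and $Q'$ agree on subsets of $\{H\le\varepsilon^2\}$, so it suffices to show $\|Q-Q''\|\le\varepsilon$.

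Let $p_n,p_n''$ be the resampling laws used by $Q,Q''$ at the $n$th ring, and let $\alpha_n=\sum_j\sqrt{p_n(j)p_n''(j)}$. By (3), $\sum_n(1-\alpha_n)\le\varepsilon^2/2$ on every path. Let $\widehat Q$ be the law that resamples from $\sqrt{p_np''_n}/\alpha_n$. The Hellinger affinity of $Q$ and $Q''$ up to the $m$th ring equals

$$E_{\widehat Q}\prod_{n\le m}\alpha_n\ge1-\varepsilon^2/2.$$

Two laws with affinity $\alpha$ are within $\sqrt{1-\alpha^2}$ in total variation. Letting $m\to\infty$ proves (6).

For (7), couple the resampling steps of $Q$ and $Q'$ maximally until they first disagree, and sum over the ring at which this happens. ∎

For $c\ge0$ let $G_c=\{\liminf R_t/t>c\}$ and $u_c(z)=\mathbb P_z(G_c)$. The event $G_c$ is shift invariant, so $\mathbf P_tu_c=u_c$. Define

$$\Psi(s)=\sum_{n\ge1}\omega\big(se^{-R_{\tau_n}}\big).$$

This depends only on the clock and on $I$, and $H\le\Psi(M)$. On $G_0$, almost surely, $R_{\tau_n}$ grows at least linearly in $n$. The integral condition on $\omega$ then gives

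$$\Psi(s)<\infty\ \text{ for all } s,\qquad \Psi(s)\to0\ \text{ as } s\downarrow0,\qquad\text{a.s. on }G_0.\tag{8}$$

**Lemma 6.** *Each $u_c$ is lower semicontinuous. If $u_0(z)=1$, then*

$$\lim_{z'\to z}\ \sup_{t\ge0}\mathcal W(\delta_z\mathbf P_t,\delta_{z'}\mathbf P_t)=0.\tag{9}$$

*Proof.* By (5) and (6),

$$u_c(z')\ge\mathbb P_z\big(G_c\cap\{\Psi(s)\le\varepsilon^2\}\big)-d(x,y)/s-\varepsilon.$$

Let $y\to x$, then $s\to0$, then $\varepsilon\to0$. By (8), this proves the first claim.

Next, (6) gives $\|Q-Q'\|\le\varepsilon+Q(H>\varepsilon^2)$. Also $d(X_t,Y_t)\le Me^{-R_t}$. Hence (4) and (5) give

$$\mathcal W(\delta_z\mathbf P_t,\delta_{z'}\mathbf P_t)\le\varepsilon+\mathbb P_z(\Psi(s)>\varepsilon^2)+\frac{2d(x,y)}s+\mathbb E_z\big[1\wedge se^{-\inf_vR_v}\big].$$

The right side does not depend on $t$, and $\inf_vR_v>-\infty$ on $G_0$. Take limits in the same order. ∎

## 3. From one starting point to all

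Call $z\in\mathbf E$ *accessible* if, for every open $U\ni z$ and every bounded $B\subset\mathbf E$, there is $t$ with $\inf_{B}\mathbf P_t(\cdot,U)>0$.

Let $\psi=1+d(\cdot,x_0)$. By (H1) and the semigroup property, for each $T$ there is $b_T<\infty$ with

$$P^i_t\psi\le e^{-\rho(i)t}\psi+b_T\qquad(t\le T,\ i\in F).\tag{10}$$

**Lemma 7.** *If $\max\rho>0$, the accessible points form a set $\Gamma\times F$, where $\Gamma$ is nonempty, closed and invariant.*

*Proof.* The set of accessible points is clearly closed. For $f\ge0$ on $E$, the events of no ring and of exactly one ring in $[0,s]$ give

$$\mathbb E_{(x,i)}[f(X_s);I_s=i]\ge e^{-rs}P^i_sf(x),\tag{11}$$

$$\mathbb E_{(x,i)}[f(X_s);I_s=j]\ge e^{-rs}\int_0^sP^i_v\big(a(\cdot,i,j)P^j_{s-v}f\big)(x)\,dv\qquad(j\ne i).\tag{12}$$

For bounded continuous $f$, the right sides are continuous in $x$, by (H1) and (H3). By a *bump at $y$* we mean a Lipschitz $f:E\to[0,1]$ with $f(y)=1$, supported in a prescribed neighbourhood of $y$.

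*Invariance.* Suppose $(x,i)$ is accessible, $y\in\operatorname{supp}P^i_s(x,\cdot)$, and $f$ is a bump at $y$. The right side of (11) is bounded away from zero near $x$. By the Markov property, $(y,i)$ is accessible.

*Product form.* Suppose $(x,i)$ is accessible, $(i,j)$ is an edge, and $f$ is a bump at $x$. The functions $P^j_vf$, $v\le1$, are uniformly Lipschitz. As $v\to0$, we have $P^j_vf(x)\to1$ and $P^i_v(x,\cdot)\to\delta_x$ weakly. So for small $s$ the right side of (12) is positive at $x$, hence bounded away from zero near $x$. Thus $(x,j)$ is accessible. Strong connectivity gives the product form.

*Nonemptiness.* Choose $i_0$ with $\rho(i_0)>0$. By (10), for each ball $B\subset E$ there is a ball $B^+\supset B$ with $P^k_v(x,B^+)\ge1/2$ for all $x\in B$, $v\le1$ and $k\in F$. By (11) and (12), $\mathbf P_1(\cdot,B^{++}\times\{j\})$ is bounded away from zero on $B\times\{i\}$ whenever $j=i$ or $(i,j)$ is an edge. Iterating, there is a ball $B'$ such that $\mathbf P_{|F|}(\cdot,B'\times\{i_0\})$ is bounded away from zero on $B\times F$.

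The kernel $P^{i_0}_1$ is a strict $\mathcal W_d$-contraction of the complete space of probabilities with a finite first moment. Let $\mu$ be its fixed point, let $x_*\in\operatorname{supp}\mu$, and let $f$ be a bump at $x_*$. Then $P^{i_0}_nf\to\mu(f)>0$ uniformly on $B'$. By (11), $(x_*,i_0)$ is accessible. ∎

**Lemma 8 (zero–one law).** *Assume (C). There is $c>0$ such that, from any initial law, almost surely $G_c$ occurs or $d(X_n,x_0)\to\infty$ as $n\to\infty$ through the integers.*

*Proof.* Condition (C) forces $\max\rho>0$, so Lemma 7 applies. Choose $z=(x,i)$ and $c>0$ with $u_c(z)=3\varepsilon>0$. Run the shadow coupling with $t=0$ and some $y\in\Gamma$. By invariance, $Y_{\tau_n}\in\Gamma$ for all $n$, almost surely.

By (5) and (8), $H<\infty$ holds $Q$-almost surely on $G_c$. Hence, for some $m$,

$$Q\Big(G_c\cap\Big\{\sum_{n>m}\omega(d(X_{\tau_n},Y_{\tau_n}))\le\varepsilon^2\Big\}\Big)\ge2\varepsilon.$$

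At time $\tau_m$ the construction starts afresh from $(X_{\tau_m},Y_{\tau_m},I_{\tau_m})$. Apply (6) to the restarted construction with $A=G_c$. This gives

$$E_Q\,u_c(Y_{\tau_m},I_{\tau_m})\ge\varepsilon.$$

So $u_c$ is positive at some accessible point. By Lemma 6 it is bounded away from zero near that point. Since $u_c=\mathbf P_tu_c$, it is bounded away from zero on every bounded set.

Finally, $u_c(Z_n)\to\mathbf 1_{G_c}$ almost surely, by Lévy's zero–one law. Outside $G_c$, therefore, $Z_n$ visits each bounded set only finitely often. ∎

## 4. Uniqueness and convergence

*Proof of Theorem 1(a).* Suppose $\pi$ is invariant. Under $\mathbb P_\pi$, stationarity rules out $d(X_n,x_0)\to\infty$. By Lemma 8, $u_0=1$ holds $\pi$-almost everywhere.

If $u_0(z)=1$, the shadow coupling with $y\in\Gamma$ gives

$$\mathbb E_z[1\wedge d(X_t,\Gamma)]\le d(x,y)/s+\mathbb E_z[1\wedge se^{-R_t}].$$

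Letting $t\to\infty$ and then $s\to\infty$ shows that the left side tends to $0$. Thus $\pi(\Gamma\times F)=1$. In particular there is an accessible $z_*$ with $u_0(z_*)=1$, and (9) holds at $z_*$.

An accessible point lies in the support of every invariant probability. Let $\pi'$ be an ergodic one and let $f$ be $\mathbf d$-Lipschitz. Then $t^{-1}\int_0^t\mathbf P_sf\,ds\to\pi'(f)$ at $\pi'$-almost every point, hence at points arbitrarily close to $z_*$. By (9), the same convergence holds at $z_*$. So all ergodic invariant probabilities coincide, and ergodic decomposition gives uniqueness. ∎

*Proof of Theorem 1(b).* By (L) and Fatou's lemma, $\liminf V(Z_n)<\infty$ almost surely. Lemma 8 gives $u_c\equiv1$. Hence (9) holds everywhere, and in particular $\mathbf P_t$ is Feller.

Fix an accessible $z_*$ and an open $U\ni z_*$. There are $\kappa\in(0,1]$ and $t_U>0$ such that, for all $t\ge t_U$,

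$$\mathbf P_tV\le V/4+K,\qquad \mathbf P_t(z,U)\ge\kappa\ \text{ whenever }V(z)\le8K.\tag{13}$$

To see the second bound, note that if $Ke^{-\gamma v}\le1/4$ and $V(z)\le8K$, then $\mathbb P_z(V(Z_v)\le6K)\ge1/2$. Then use accessibility from $\{V\le6K\}$.

Put $\bar V(z,z')=V(z)+V(z')$ and $\phi=1+\kappa^2\bar V/(8K)$. By (13), every coupling of $\delta_z\mathbf P_t$ and $\delta_{z'}\mathbf P_t$ with $t\ge t_U$ satisfies

$$\mathbb E\phi(Z_t,Z_t')\le\begin{cases}1+\kappa^2/2&\text{if }\bar V(z,z')\le8K,\\[4pt] \dfrac{1+\kappa^2/2}{1+\kappa^2}\,\phi(z,z')&\text{if }\bar V(z,z')>8K.\end{cases}\tag{14}$$

Run two independent copies, and let $\tau$ be the first positive multiple of $t_U$ at which both lie in $U$. In the first case of (14), both lie in $U$ at time $t_U$ with probability at least $\kappa^2$. Since $\phi\ge1$, there is $\theta<1$ such that in both cases

$$\mathbb E[\phi(Z_{t_U},Z'_{t_U});\,\tau>t_U]\le\theta\,\phi(z,z').$$

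It follows that $\mathbb P(\tau>nt_U)\le\theta^n\phi(z,z')$.

Given $\varepsilon>0$, use (9) to choose $U$ so that the laws started from any two points of $U$ stay within $\varepsilon$ in $\mathcal W$ at all times. For $1$-Lipschitz $f$, the Markov property at $\tau$ gives $|\mathbf P_tf(z)-\mathbf P_tf(z')|\le\varepsilon+\mathbb P(\tau>t)$. By Kantorovich duality, there are $C_\varepsilon,\lambda_\varepsilon>0$ such that for all initial laws $\mu,\mu'$,

$$\mathcal W(\mu\mathbf P_t,\mu'\mathbf P_t)\le\varepsilon+C_\varepsilon e^{-\lambda_\varepsilon t}\big(\mu(V)+\mu'(V)\big).\tag{15}$$

Take $\mu=\delta_z$ and $\mu'=\delta_z\mathbf P_s$, so that $\mu'(V)\le2KV(z)$ for all $s$. Then (15) shows that $\delta_z\mathbf P_t$ is Cauchy as $t\to\infty$. Its limit $\pi$ is invariant by the Feller property, and $\pi(V)\le K$ because $V$ is continuous. Taking $\mu'=\pi$ in (15) gives the uniform convergence. Finally, $\pi(\rho)=\lim\mathbb E_zR_t/t\ge c$ by Fatou's lemma. ∎

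## 5. The exponential rate

Estimate (15) gives no rate, since we have no control of $\lambda_\varepsilon$ as $\varepsilon\to0$. The next lemma uses it for a single value of $\varepsilon$.

**Lemma 9.** *Assume (C) and (L). There is $m>0$ such that, for every sufficiently small $q>0$, the weight $w=V^{qm}$ satisfies*

$$\mathbb E_z\big[e^{-2qR_t}w(Z_t)^2\big]\le Ce^{-2\eta t}w(z)^2\qquad\text{for all }z,t,$$

*with some $C,\eta>0$.*

*Proof.* Write $\pi(\rho)=2b>0$. As a function on $\mathbf E$, $\rho$ is $2\bar\rho$-Lipschitz. Use (15) with $\varepsilon=b/(2\bar\rho)$ and $\mu'=\pi$, together with $\mathcal W\le1$:

$$\mathbf P_t\rho(z)\ge b-2\bar\rho\min\{1,Ce^{-\lambda_\varepsilon t}V(z)\}.$$

Put $\ell=\log V(z)$. Integration gives a constant $D$ such that

$$\mathbb E_zR_T\ge bT-D(1+\ell)\qquad\text{for all }z,T.\tag{16}$$

Let $m=\max\{D,(\bar\rho+b)/\gamma\}$ and

$$\Theta=\frac{V(Z_T)}{V(z)}+e^{-\gamma T},\qquad \xi=-R_T+m\log\Theta.$$

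By (L), $\mathbb E_z\Theta\le3Ke^{-\min(\gamma T,\ell)}$. Jensen's inequality gives

$$\mathbb E_z\xi\le-\mathbb E_zR_T-m\min(\gamma T,\ell)+m\log(3K)\le-bT+D+m\log(3K).$$

For the last step, use (16) and $m\ge D$ if $\ell\le\gamma T$. Otherwise use $R_T\ge-\bar\rho T$ and $m\gamma\ge\bar\rho+b$. Fix $T$ so large that $\mathbb E_z\xi\le-1$ for all $z$.

We have $\xi\ge-(\bar\rho+m\gamma)T$ and $\mathbb E_ze^{\xi/m}\le3Ke^{\bar\rho T/m}$. Hence $\sup_z\mathbb E_z[\xi^2e^{|\xi|/(2m)}]<\infty$. From $e^u\le1+u+u^2e^{|u|}$ we obtain, for small $q$,

$$\mathbb E_ze^{2q\xi}\le1-2q+Cq^2\le1-q.$$

Therefore

$$\mathbb E_z[e^{-2qR_T}w(Z_T)^2]\le(1-q)\,w(z)^2.$$

For $t\le T$ and $2qm\le1$, Jensen's inequality and (L) give $\mathbb E_z[e^{-2qR_t}w(Z_t)^2]\le Cw(z)^2$. Iterate using the Markov property. ∎

*Proof of Theorem 1(c).* Take $q$ in Lemma 9 no larger than $1/4$, $1/(2m)$ and the Hölder exponent of the rates. Then $\|p(x,i,\cdot)-p(y,i,\cdot)\|\le Cd(x,y)^q$.

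We first show that there is $C_1\ge1$ such that the shadow coupling satisfies, for every $t$,

$$E_Q[d(X_t,Y_t)^qw(X_t,I_t)]\le C_1e^{-\eta t}d(x,y)^qw(z),\qquad \|Q-Q'\|\le C_1d(x,y)^qw(z).\tag{17}$$

The first bound follows from $d(X_t,Y_t)\le Me^{-R_t}$, Cauchy–Schwarz, (5) and Lemma 9. For the second, let $N_k$ be the number of rings in $(k,k+1]$, which is independent of $R_k$. By (7),

$$\|Q-Q'\|\le C\sum_{k\ge0}E_Q[M^qe^{-qR_k}N_k]\le C\,(E_QM^{2q})^{1/2}\sum_{k\ge0}\big(\mathbb E_ze^{-2qR_k}\big)^{1/2}.$$

Now apply (5) and Lemma 9, using $w\ge1$.

The rest is the weak Harris argument of [6] with a weighted cost. Define $\Delta(z,z')=1$ if the regimes differ, and otherwise

$$\Delta(z,z')=1\wedge\big(8C_1\,d(x,y)^q\min\{w(z),w(z')\}\big).$$

If $\Delta(z,z')<1$, order the two points so that $w(z)\le w(z')$. Then (4) and (17) give a coupling with

$$\mathbb E\Delta(Z_t,Z'_t)\le\big(\tfrac18+C_1e^{-\eta t}\big)\Delta(z,z').\tag{18}$$

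Choose $U\ni z_*$ so that $\Delta\le1/2$ on $U\times U$, and take the corresponding $\kappa,t_U,\phi$ from Section 4. Fix $T\ge t_U$ with $C_1e^{-\eta T}\le1/8$, and put $\widetilde\Delta=\sqrt{\Delta\phi}$. We bound $(\mathbb E\widetilde\Delta)^2\le\mathbb E\Delta\cdot\mathbb E\phi$ at time $T$ in three cases.

1. If $\Delta(z,z')<1$, then (18) and (14) give the bound $\frac14\Delta\cdot2\phi=\frac12\widetilde\Delta^2$.
2. If $\Delta(z,z')=1$ and $\bar V>8K$, any coupling gives the bound $\frac{1+\kappa^2/2}{1+\kappa^2}\widetilde\Delta^2$.
3. If $\Delta(z,z')=1$ and $\bar V\le8K$, the independent coupling has $\mathbb E\Delta\le1-\kappa^2/2$. This gives the bound $1-\kappa^4/4\le(1-\kappa^4/4)\widetilde\Delta^2$.

So there is $\theta<1$ such that every pair has a coupling with $\mathbb E\widetilde\Delta(Z_T,Z_T')\le\theta\widetilde\Delta(z,z')$. For $t\le T$, (18) and (L) give the same bound with a constant $C$ in place of $\theta$.

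Let $f$ be bounded and Borel, with $|f(z)-f(z')|\le\widetilde\Delta(z,z')$ for all pairs. Iterating these bounds gives

$$|\mathbf P_tf(z)-\mathbf P_tf(z')|\le Ce^{-\lambda t}\widetilde\Delta(z,z').\tag{19}$$

Since

$$\mathbf d\le\mathbf d^{q/2}\le\widetilde\Delta\le C\,\mathbf d^{q/2}\,\bar V,$$

duality yields (2) with $q_*=q/2$. Integrating (19) over $z'\sim\pi$ bounds the first term of (1).

For the second term, let $A$ be a measurable set of regime paths and put $f(z)=\mathbb P_z(I\in A)$. By (17), $|f(z)-f(z')|\le\Delta\le\widetilde\Delta$. Apply (19) and integrate over $z'\sim\pi$. ∎

## 6. Proof of Theorem 2

Theorem 1(b) gives (i)⇒(ii), and Birkhoff's theorem gives (ii)⇒(i). Every extension inherits (H1), (H2), (L), (C) and Hölder continuity of the rates. So Theorem 1(c) gives (i)⇒(iii).

Assume (iii). Extend the process by a coordinate $J\in[0,1]$ that follows, in regime $i$, the semiflow

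$$u\mapsto\min\{1,e^{-\rho(i)t}u\}.$$

This satisfies (H1) with the same $\rho$. The point $0$ is fixed, so the limit law of the extension is carried by $\{J=0\}$.

Start from $J_0=1$. Exponential ergodicity gives $\mathbb EJ_n\le Ce^{-\lambda n}$. By Borel–Cantelli, almost surely $J_n\le e^{-\lambda n/2}$ for all large $n$. Since $J_t\le e^{\bar\rho}J_{\lfloor t\rfloor}$, there is a random $t_1$ from which on $J_t<1$. For $t\ge t_1$ we then have $J_t=J_{t_1}e^{-(R_t-R_{t_1})}$, with $J_{t_1}>0$. Hence $\liminf R_t/t\ge\lambda/2$ almost surely, which gives (i). ∎

## 7. Explicit criteria and examples

*Proof of Theorem 3.* **Conditions (U) and (C).** Suppose $S$ is invariant and $\rho+A_xh\ge c>0$ on $S\times F$. Dynkin's formula for $h(I_t)$ gives

$$\mathbb E_zR_T\ge cT-(\max h-\min h)\qquad(z\in S\times F).$$

So $\inf_{S\times F}\mathbb E_zR_T>0$ for large $T$. With $S=E$ this is (U).

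Whenever such a lower bound holds on a nonempty invariant set, (C) follows. Indeed, apply the strong law to the bounded martingale differences $R_{(n+1)T}-R_{nT}-\mathbb E_{Z_{nT}}R_T$. This proves (b) and the implication (U)⇒(C).

**(U) implies (L).** Condition on the clock and apply (10) between successive rings. The expected number of rings up to $T$ is $rT$, so

$$\mathbb E_z[e^{R_t}\psi(X_t)]\le\psi(x)+C_T\quad(t\le T),\qquad C_T=(rT+1)e^{\bar\rho T}b_T.$$

This holds for any bounded Borel rates. For $V=\psi^q$ with $q\le1$, it gives $\mathbf P_tV\le CV$ for $t\le T$.

Under (U), the bound $|R_T|\le\bar\rho T$ yields $\sup_z\mathbb E_ze^{-2qR_T}\le\theta^2<1$ for some small $q\le1/2$. By Cauchy–Schwarz and Jensen,

$$\mathbf P_TV(z)\le\theta\,\big(\mathbb E_z[e^{R_T}\psi(X_T)]\big)^q\le\theta V(z)+C.\tag{20}$$

Iteration gives (L). This completes (a).

**Part (c).** We may assume that $E$ is unbounded. Fix $x_1\notin B$ and replace the rates on $B$ by their values at $x_1$. The modified process has $\Lambda(E)>0$, so it satisfies (20).

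The original and modified processes can be coupled to agree until the first ring at which $X\in B$. If that ring occurs by time $T$, the conditional mean of $V(Z_T)$ for the original process is at most $C\sup_BV$. So the original process also satisfies (20), with a larger $C$.

**Part (d).** Consider the generators $G$ on $F$ whose $i$th row of jump rates lies in the closure of $\{a(x,i,\cdot):x\in S\}$, for each $i$. They form a compact set of irreducible generators, on which the stationary law $\nu_G$ is continuous. Let $G_*$ minimize $\nu_G(\rho)$, with minimum $\lambda_*$.

If $\rho+A_xh\ge c$ on $S\times F$, then $\rho+G_*h\ge c$, and so $\lambda_*\ge c$. Thus $\Lambda(S)\le\lambda_*$.

The converse is the policy-improvement argument of Markov decision theory. Solve $\rho+G_*h=\lambda_*$. Suppose $\rho(i)+A_xh(i)<\lambda_*$ for some $x\in S$ and some $i$. Replacing row $i$ of $G_*$ by that of $A_x$ gives a generator $G$ with $\nu_G(\rho)=\nu_G(\rho+Gh)<\lambda_*$. This contradicts minimality. ∎

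**Earlier criteria.** For [5, Theorem 1.5], take $h=\frac{\rho_0-\rho_1}{a_0+a_1}\mathbf 1_{F_0}$. This gives

$$\Lambda(E)\ge\frac{\rho_0a_1+\rho_1a_0}{a_0+a_1}>0.$$

If $F_1$ is empty, $h=0$ suffices.

In [5, Theorem 3.3], $F$ is divided into classes $F_n$, and jumps change the class index by at most one. The birth–death generator $G$ uses the infimal upward rates $b(n)$ and the supremal downward rates, and has stationary law $\nu$. The hypothesis is $\nu(\alpha)>0$ for an increasing sequence $\alpha(n)\le\min_{F_n}\rho$. Solve $\alpha+Gg=\nu(\alpha)$. Then

$$\nu(n)b(n)\,(g(n+1)-g(n))=\sum_{k\le n}\nu(k)(\nu(\alpha)-\alpha(k))\ge0.$$

So $g$ is nondecreasing, and the function $h$ equal to $g(n)$ on $F_n$ gives $\Lambda(E)\ge\nu(\alpha)>0$.

Finally, the conditions of [15] give a positive vector $v$ with $A_xv-\rho v\le-\eta v$ for all $x$. Then $h=-\log v$ gives $\Lambda(E)\ge\eta>0$.

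**Example A: (U) fails.** Let $E=\mathbb R^2$ and $F=\{0,1\}$. In regime $0$ let $\dot x=-x$. In regime $1$ let

$$\dot x_1=1-x_1,\qquad\dot x_2=-x_2+2\sin x_2.$$

The best curvature bounds are $\rho(0)=1$ and $\rho(1)=-1$. Since $|X_t-e^{-t}X_0|\le3$, condition (L) holds with $V=1+|x|$.

The segment $S=[0,1]\times\{0\}$ is invariant. Take any Hölder rates with values in $[1,2]$ such that $(a(x,0,1),a(x,1,0))=(1,2)$ on $S$. Then $\Lambda(S)=1/3$, so Theorem 1(c) applies, whatever the rates are off $S$. There is no convergence in total variation, since $x_2$ never reaches $0$ from a nonzero value.

Now choose the rates to equal $(2,1)$ outside a bounded set. For each $T$, starting far enough away in regime $1$ gives $\mathbb E_zR_T\le-T/3$. So (U) fails, and with it every criterion just discussed. By Jensen's inequality, $\sup_z\mathbb E_ze^{-qR_T}\ge e^{qT/3}$ for every $q>0$. Thus no uniform contraction on average holds either.

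**Example B: Metropolis switching.** Assume (H1) and (L). Suppose each $P^i$ has an invariant probability $\mu_i=e^{-\Phi_i}\mu$, with $\Phi_i$ bounded and Lipschitz. Given weights $m_i>0$ summing to $1$, use the simulated tempering rates

$$a(x,i,j)=\min\{1,(m_j/m_i)\,e^{\Phi_i(x)-\Phi_j(x)}\}\qquad(j\neq i).$$

The measure $\pi=\sum_im_i\,\mu_i\otimes\delta_i$ is preserved both by the motion and by the resampling, so it is invariant. The process is therefore exponentially ergodic as soon as $\sum_im_i\rho(i)>0$, however large the oscillations of the $\Phi_i$ are.

## 8. Proof of Theorem 4

**(a)** Take $E=[0,1]$, $F=\{0,1\}$ and $\dot x=-x$ in both regimes, so $\rho\equiv1$. Let $a(x,0,1)=1+g(x)$ and $a(x,1,0)=1-g(x)$. Starting from $x=0$ shows that the only possible limit law gives mass $1/2$ to each regime.

Start from $(1,1)$. The function $v(t)=\mathbb P(I_t=1)-1/2$ solves $v'=g(e^{-t})-2v$ with $v(0)=1/2$. Since $g$ is nondecreasing and at most $1/2$, we get $v(t)\ge g(e^{-t})/2$. Exponential ergodicity would force $g(s)\le Cs^\lambda$, contrary to assumption.

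**(b)** Fix $\beta\in(0,1/2)$ and put

$$\epsilon_k=2^{-\beta k},\qquad\delta_k=\exp\Big(-\frac{2^{(1-2\beta)k}}{64(k+2)^4}\Big).$$

Choose $k_0\ge1$ with $\epsilon_{k_0}\le1/2$ and $\sum_{k\ge k_0}4^k\delta_k\le1/4$. The numbers $m_k=k_0/(k(k+1))$, $k\ge k_0$, form a probability distribution on *labels*.

*The system.* Let $F=\{-1,1\}$. Let $E$ be the set of words $x=((s_n,\ell_n))_{n\ge1}$ with $s_n\in F$ and integers $\ell_n\ge k_0$. Set $d(x,y)=2^{-n}$, where $n$ is the length of the longest common prefix.

In regime $i$, a letter $(i,\ell)$ is prepended at rate $1$, with a fresh label $\ell$ of law $(m_k)$. Prepending the same letters to two words shows that (H1) holds with $\rho\equiv1/2$. With $\operatorname{sgn}0=0$, define

$$S_k(x)=\sum_{n=1}^{2^k}(3s_n-s_{n+1})\mathbf 1_{\{\ell_{n+1}=k+1\}},$$

$$b(x)=\epsilon_{\ell_1}\operatorname{sgn}S_{\ell_1}(x),\qquad a(x,-j,j)=1+j\,b(x).$$

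Suppose $x$ and $y$ share $n\ge1$ initial letters. Then $b(x)=b(y)$ unless $2^{\ell_1}\ge n$, so $|b(x)-b(y)|\le2n^{-\beta}$. This is the required modulus.

*The embedded chain.* Just after a letter is prepended, the regime equals $s_1$. While the word stays equal to $x$, the mean of the regime after time $t$ is $b(x)+(s_1-b(x))e^{-2t}$. Averaging over the exponential waiting time, the successive words form a Markov chain whose kernel $\Pi$ prepends $(s,\ell)$. Here $\ell$ is independent of $s$, and

$$\mathbb E[3s-s_1]=2b(x).\tag{21}$$

Every $\Pi$-invariant probability $\mu$ is the $E$-marginal of an invariant probability of the switching process. To see this, write the generator as $A+\mathcal J-\mathrm{Id}$, where $A$ is the switching part and $\mathcal J$ is the prepending kernel. Let $\hat\mu$ be the law of $(x,s_1)$ under $\mu$, and put $\pi=\hat\mu(\mathrm{Id}-A)^{-1}$. Then $\pi\mathcal J=\hat\mu=\pi(\mathrm{Id}-A)$, so $\pi$ is invariant.

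The kernel $\Pi$ is symmetric under reversing all signs. It therefore suffices to find a $\Pi$-invariant $\mu$ with $\mu(S_{k_0}>0)\ge3/4$.

*Truncation.* Fix $N>k_0$. Put $g_k=\operatorname{sgn}S_k$ for $k<N$ and $g_k=1$ for $k\ge N$. Define $\Pi_N$ like $\Pi$, with $b(x)$ replaced by $\epsilon_{\ell_1}g_{\ell_1}(x)$.

The kernels $\Pi$ and $\Pi_N$ are Feller. The iterates of $\Pi_N$ from a fixed word are tight, since all new labels have law $(m_k)$. So $\Pi_N$ has an invariant probability $\mu_N$. Put $e_k=\mu_N(g_k\ne1)$, so that $e_N=0$. We claim that

$$e_k\le4e_{k+1}+\delta_k\qquad(k_0\le k<N).\tag{22}$$

Let $(x^t)_{t\ge0}$ be the stationary chain, let $(s^t,\ell^t)$ be the first letter of $x^t$, and let $L=2^k$. Then

$$S_k(x^L)=\sum_{t=0}^{L-1}\zeta_t,\qquad \zeta_t=(3s^{t+1}-s^t)\mathbf 1_{\{\ell^t=k+1\}}\in[-4,4].$$

Let $\mathcal H_t$ be generated by the word $x^t$ with its first label erased. This is a filtration, $\zeta_t$ is $\mathcal H_{t+1}$-measurable, and $\ell^t$ is independent of $\mathcal H_t$. No $S_j$ involves the first label. Hence (21), for $\Pi_N$, gives

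$$\mathbb E[\zeta_t\mid\mathcal H_t]=2m_{k+1}\epsilon_{k+1}\,g_{k+1}(x^t).$$

By Markov's inequality, outside an event of probability at most $4e_{k+1}$, we have $g_{k+1}(x^t)=1$ for at least $3L/4$ of the times $t<L$. The conditional means then sum to at least $m_{k+1}\epsilon_{k+1}L$. By the Azuma–Hoeffding inequality, the centred sum is at most $-m_{k+1}\epsilon_{k+1}L$ with probability at most

$$\exp(-m_{k+1}^2\epsilon_{k+1}^2L/32)\le\delta_k.$$

This proves (22), and iteration gives $e_{k_0}\le1/4$.

*Passage to the limit.* Under every $\mu_N$ each label has law $(m_k)$, so $(\mu_N)$ is tight. Also $\sup_x\|\Pi_N(x,\cdot)-\Pi(x,\cdot)\|\le\epsilon_N\to0$. Any weak limit point $\mu$ is therefore $\Pi$-invariant. The set $\{S_{k_0}>0\}$ is both open and closed, so $\mu(S_{k_0}>0)\ge3/4$. Thus $\mu$ and its sign reversal are distinct, and they give two invariant probabilities of the switching process. ∎
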